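\documentclass{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{A P\'osa-type condition for perfect tilings with the generalised triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bowtell, Kathapurkar, Morrison and Mycroft proved that, for large $n$ divisible by $5$, a $3$-graph on $n$ vertices in which every pair has degree at least $2n/5$ can be perfectly tiled with generalised triangles. We show that it suffices for each pair $i<j$ to have degree at least $\min\{2i/3+n^{1-c},\,2n/5\}$. The slope $2/3$ and the cap $2n/5$ are best possible, and the error term cannot be reduced to $o(n^{1/3})$. We also show that degree $2n/5$ is needed for only $O(n)$ pairs, provided that the other pairs have degree at least $\eps n$. Both sufficient conditions are proved in every uniformity, and so also strengthen a theorem of Liu, Nie, Yang and Zhang.
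\end{abstract}

\section{Introduction}

Once the optimal minimum degree condition for a spanning structure is known, it is natural to ask how much of that condition is really needed. For graphs, a line of work beginning with P\'osa's theorem~\cite{Posa} shows that many vertices can often be allowed to fall far below the threshold. Few such results are known for hypergraphs. In this paper we prove one for perfect tilings with the generalised triangle. It has no error term at the threshold itself, and therefore contains the known exact minimum codegree theorems.

We need the following definitions. A \emph{$k$-graph} $H$ is a hypergraph whose edges all have size $k$. For a set $f$ of $k-1$ vertices, $\deg(f)$ is the number of edges containing $f$, and the \emph{minimum codegree} $\delta(H)$ is the smallest value of $\deg(f)$. The \emph{generalised triangle} $T_k$ is the $k$-graph on $2k-1$ vertices with edges
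\[
\{1,\dots,k-1,k\},\qquad \{1,\dots,k-1,k+1\},\qquad \{k,k+1,\dots,2k-1\}.
\]
A \emph{$T_k$-tiling} in $H$ is a family of vertex-disjoint copies of $T_k$, and it is \emph{perfect} if it covers $V(H)$. Our starting point is the following theorem, due to Bowtell, Kathapurkar, Morrison and Mycroft~\cite{BKMM} for $k=3$ and to Liu, Nie, Yang and Zhang~\cite{LNYZ} in general.

\begin{theorem}[\cite{BKMM,LNYZ}]\label{thm:known}
Let $k\ge3$, and let $n$ be a sufficiently large multiple of $2k-1$. If $H$ is a $k$-graph on $n$ vertices with $\delta(H)\ge 2n/(2k-1)$, then $H$ has a perfect $T_k$-tiling.
\end{theorem}

We obtain the same conclusion from a much weaker hypothesis.

\begin{theorem}[Main result]\label{thm:main}
For every $k\ge3$ there exist $c>0$ and $n_0$ such that the following holds whenever $n\ge n_0$ and $(2k-1)\mid n$. If $H$ is a $k$-graph on $\{1,\dots,n\}$ in which every $(k-1)$-set $f$ satisfies
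\[
\deg(f)\ \ge\ \min\left\{\frac{2\min f}{2k-3}+n^{1-c},\ \frac{2n}{2k-1}\right\},
\]
then $H$ has a perfect $T_k$-tiling.
\end{theorem}

For $k=3$, only about $16\%$ of the pairs are now required to have degree $2n/5$, and the minimum codegree may be sublinear.

Both terms of the minimum are needed. As observed in~\cite{BKMM,LNYZ}, the second cannot be reduced even by one: if the edges are the $k$-sets meeting a fixed set of $2n/(2k-1)-1$ vertices, then each copy of $T_k$ uses two of these vertices, so there is no perfect tiling. For the first term, take any $1\le t\le \frac{2k-3}{2k-1}n-k$. Let $S=\{1,\dots,t\}$, let $A$ consist of the last $\lceil 2t/(2k-3)\rceil-1$ vertices, and let the edges be the $k$-sets which meet $A$ or avoid $S$. Sets $f$ with $\min f\le t$ have degree at least $2t/(2k-3)-1$, and all others have degree at least $2n/(2k-1)$. A copy of $T_k$ with zero, one, or at least two vertices in $A$ has at most $0$, $k-2$ or $2k-3$ vertices in $S$, respectively. Hence a tiling covers at most $(2k-3)|A|/2<t$ vertices of $S$. So the condition is asymptotically optimal throughout its range.

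The same proof shows that the full degree is needed for only linearly many $(k-1)$-sets.

\begin{theorem}\label{thm:blocks}
For all $k\ge3$ and $\eps>0$ there exist $K_0$ and $n_0$ such that the following holds whenever $n\ge n_0$ and $(2k-1)\mid n$. Let $H$ be a $k$-graph on $n$ vertices with $\delta(H)\ge\eps n$, and let $V(H)$ be partitioned into parts of size at least $K_0$. If every $(k-1)$-set lying within a part has degree at least $2n/(2k-1)$, then $H$ has a perfect $T_k$-tiling.
\end{theorem}

When the parts have bounded size, the last hypothesis concerns $O(n)$ of the $\binom n{k-1}$ sets constrained in Theorem~\ref{thm:known}.

\subsection{Perfect tilings and degree sequences}

For every graph $F$, K\"uhn and Osthus~\cite{KO} determined the minimum degree threshold for perfect $F$-tilings up to an additive constant. Degree sequence conditions in the spirit of P\'osa's theorem were later obtained by Treglown~\cite{Treglown} for cliques and by Hyde and Treglown~\cite{HT} for general $F$, in both cases with an error term $o(n)$.

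In hypergraphs, Bowtell and Hyde~\cite{BH} gave a vertex degree sequence condition for perfect matchings in $3$-graphs. The form of condition used in Theorem~\ref{thm:main} is due to Sch\"ulke~\cite{Schulke}, who proved that a $3$-graph with $\deg(ij)\ge\min\{i,j,n/2\}+o(n)$ for all pairs $ij$ has a tight Hamilton cycle. Zhang~\cite{Zhang} recently extended this to a Chv\'atal-type condition in every uniformity. We know of no earlier condition of this kind for $T_k$-tilings.

\subsection{The generalised triangle}

The $3$-graph $T_3$ has been a basic example in hypergraph Tur\'an theory since the work of Frankl and F\"uredi~\cite{FF}; see~\cite{BKMM} for an account of this literature. Two aspects of the earlier tiling results are relevant here.
\begin{itemize}
\item An absorbing set is constructed in~\cite{BKMM} when $k=3$ and $\delta(H)\ge n/3+o(n)$. In~\cite{LNYZ} this is done for all $k$ when $\delta(H)\ge\eps n$, with $\eps>0$ fixed. We need $\eps$ to be a negative power of $n$, and give a short direct construction which allows this.
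\item Both papers use a minimum codegree close to $2n/(2k-1)$ to find an almost-perfect tiling and to treat the extremal case. These steps need new arguments. For instance, the extremal case in~\cite{BKMM} ends with a matching in an almost-complete auxiliary hypergraph, whereas under our hypotheses that hypergraph may have very low density.
\end{itemize}

\subsection{Proof strategy}

From now on we fix $k\ge3$ and write
\[
h:=2k-1,\qquad s:=2k-3.
\]
Theorems~\ref{thm:main} and~\ref{thm:blocks} follow from a single Hall-type condition, which refers to neither an ordering nor a partition.

\begin{definition}
A $k$-graph $H$ on $n\ge K$ vertices is \emph{$(\eps,K)$-expanding} if every set $U$ of at least $K$ vertices contains a $K$-set all of whose $(k-1)$-subsets have degree at least $D(|U|)$ in $H$, where
\[
D(t):=\min\{2t/s+\eps n,\ 2n/h\}.
\]
\end{definition}

Taking $|U|=K$ shows that such a $k$-graph has $\delta(H)\ge\eps n$, provided that $K\ge k$ and $\eps\le 2/h$.

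\begin{theorem}\label{thm:hall}
There exists $C=C(k)\ge2$ such that the following holds whenever $0<\eps\le1/2$, $K\ge\eps^{-C}$, $n\ge K^C$ and $h\mid n$. Every $(\eps,K)$-expanding $k$-graph on $n$ vertices has a perfect $T_k$-tiling.
\end{theorem}

Because we need polynomial bounds, \emph{all hierarchies in this paper are polynomial}. That is, their parameters lie in $(0,1/2]$, and $x\ll y$ means that $x\le y^{C'}$ for a sufficiently large constant $C'$ depending only on $k$.

As in~\cite{BKMM}, the proof has an extremal and a non-extremal case. Our hypothesis may concern very few sets, so we cannot separate these cases by edge density, and instead use the following definition. Given a graph $B$, a set of vertices is \emph{$B$-avoiding} if it contains no edge of $B$.

\begin{definition}
A $k$-graph $H$ on $n$ vertices is \emph{$(\gamma,\Delta)$-extremal} if there are a set $S$ of $\lceil sn/h-\gamma n\rceil$ vertices and a graph $B$ on $V(H)$ of maximum degree at most $\Delta$ such that every $B$-avoiding $(k-1)$-subset of $S$ lies in at most $\gamma n$ edges of $H[S]$.
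\end{definition}

The first lemma is proved in Section~\ref{sec:extremal}. There we remove a few copies of $T_k$ to balance $S$ exactly against its complement, and then use an absorbing argument which preserves this balance.

\begin{lemma}[Extremal case]\label{lem:extremal}
Let $1/n\ll1/K\ll1/\Delta\ll\gamma\ll\eps\ll1/k$ with $h\mid n$. If a $k$-graph on $n$ vertices is $(\eps,K)$-expanding and $(\gamma,\Delta)$-extremal, then it has a perfect $T_k$-tiling.
\end{lemma}

The second lemma, proved in Section~\ref{sec:absorbing}, is the absorbing lemma of~\cite{LNYZ} with polynomial bounds.

\begin{lemma}[Absorbing lemma]\label{lem:absorbing}
Let $1/n\ll\xi\ll\beta\ll\eps\ll1/k$, and let $H$ be a $k$-graph on $n$ vertices with $\delta(H)\ge\eps n$. Then there is a set $W_0$ of at most $\beta n$ vertices such that $H[W_0\cup W]$ has a perfect $T_k$-tiling whenever $W\subseteq V(H)\setminus W_0$, $|W|\le\xi n$ and $h\mid|W|$.
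\end{lemma}

The third lemma is proved in Section~\ref{sec:tiling} by linear programming duality.

\begin{lemma}[Tiling lemma]\label{lem:tiling}
Let $1/n\ll1/K\ll1/\Delta\ll\xi\ll\beta\ll\gamma\ll\eps\ll1/k$, and let $H$ be an $(\eps,K)$-expanding $k$-graph on $n$ vertices which is not $(\gamma,\Delta)$-extremal. For every set $W_0$ of at most $\beta n$ vertices, $H-W_0$ has a $T_k$-tiling covering all but at most $\xi n$ of its vertices.
\end{lemma}

These lemmas give our three theorems.

\begin{proof}[Proof of Theorem~\ref{thm:hall}]
Decreasing $\eps$ weakens the expansion condition, so after replacing $\eps$ by a fixed power of itself we may assume that $\eps\ll1/k$. Choose $\gamma,\beta,\xi$ and $1/\Delta$ to be fixed powers of $\eps$, and then choose $C$ large, so that the hierarchy of Lemma~\ref{lem:tiling} holds. If $H$ is $(\gamma,\Delta)$-extremal, apply Lemma~\ref{lem:extremal}. Otherwise let $W_0$ be given by Lemma~\ref{lem:absorbing}; taking $W=\emptyset$ shows that $h\mid|W_0|$. Lemma~\ref{lem:tiling} tiles $H-W_0$ apart from a set $W$ of at most $\xi n$ vertices. Then $h\mid|W|$, so a perfect tiling of $H[W_0\cup W]$ completes the proof.
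\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $c=1/(2C^2)$, $\eps=n^{-c}/2$ and $K=\lceil\eps^{-C}\rceil$. For large $n$ we have $n\ge K^C$ and $K\le\eps n$. If $|U|\ge K$, then the $K$ largest elements of $U$ all exceed $|U|-K$. Since $2(|U|-K)/s+2\eps n\ge 2|U|/s+\eps n$, every $(k-1)$-set of these elements has degree at least $D(|U|)$. So $H$ is $(\eps,K)$-expanding, and Theorem~\ref{thm:hall} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
We may assume that $\eps\le1$. Put $K=\lceil(2/\eps)^C\rceil$ and $K_0=\lceil2K/\eps\rceil$, and let $|U|\ge K$. If $|U|\le\eps n/2$, then $\delta(H)\ge2|U|/s+\eps n/2$. If $|U|>\eps n/2$, then by averaging some part contains at least $\eps K_0/2\ge K$ vertices of $U$. So $H$ is $(\eps/2,K)$-expanding, and Theorem~\ref{thm:hall} applies.
\end{proof}

\subsection{The error term}

P\'osa's theorem has no error term, so one might hope to replace $n^{1-c}$ in Theorem~\ref{thm:main} by a constant. In Section~\ref{sec:error} we show that for $k=3$ a power of $n$ is unavoidable.

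\begin{theorem}\label{thm:error}
For every sufficiently large multiple $n$ of $5$, there is a $3$-graph on $\{1,\dots,n\}$ with no perfect $T_3$-tiling in which
\[
\deg(ij)\ge\min\{2i/3,\ 2n/5\}+\lfloor n^{1/3}/200\rfloor\qquad\text{for all } i<j.
\]
\end{theorem}

We do not determine the optimal exponent. Our results also require $n$ to be large, so they do not settle the suggestion in~\cite{BKMM} that the case $k=3$ of Theorem~\ref{thm:known} holds for every multiple of $5$.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$ and $f+x=f\cup\{x\}$. The \emph{neighbours} of a $(k-1)$-set $f$ are the vertices $x$ for which $f+x$ is an edge, and $N(f)$ is the set of these vertices. For a $(k-1)$-set $P$ and a $(k-2)$-set $R$, we write $(P;a,b;R)$ for the copy of $T_k$ with edges $P+a$, $P+b$ and $R+a+b$. A \emph{tile} is the vertex set of a copy of $T_k$. If $\phi$ is a function on the vertices, then $\phi(U)=\sum_{u\in U}\phi(u)$. We often use the fact that if $B$ has maximum degree at most $\Delta$, then every $K$-set has a $B$-avoiding subset of size at least $K/(\Delta+1)$.

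\section{The extremal case}\label{sec:extremal}

This section proves Lemma~\ref{lem:extremal}. We first prepare three tools, which will also be used in the non-extremal case.

The first tool finds a tile with all but two of its vertices in a prescribed small set. A \emph{frame} is a pair $(F,f)$, where $F$ is an $(h-1)$-set and $f\subseteq F$ is a $(k-1)$-set, such that $F+y$ is a tile for every $y\in N(f)\setminus F$.

\begin{lemma}\label{lem:frame}
Let $\theta>0$, and let $L$ and $Y$ be disjoint vertex sets in a $k$-graph on $n$ vertices. Suppose that $|L|\ge1/\theta+2k$ and that every $(k-1)$-subset of $L$ has at least $\theta n$ neighbours in $Y$. Then for each $v\in L$ there is a frame $(F,f)$ with $v\in F$, $|F\cap L|=s$, $|F\cap Y|=1$ and $f\subseteq L\setminus\{v\}$.
\end{lemma}

\begin{proof}
Choose a $(k-2)$-set $P\subseteq L$ containing $v$. There are more than $1/\theta$ vertices $a\in L\setminus P$, so the sets $N(P+a)\cap Y$ are not pairwise disjoint. Take distinct $a,b\in L\setminus P$ and $x\in N(P+a)\cap N(P+b)\cap Y$. Choose a $(k-3)$-set $R\subseteq L\setminus(P+a+b)$, and put $f=R+a+b$ and $F=(P+x)\cup f$. For each $y\in N(f)\setminus F$ we obtain the copy $(P+x;a,b;R+y)$.
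\end{proof}

\begin{corollary}\label{cor:tile}
Let $1/n\ll1/\Delta,\theta$. Let $H$ be a $k$-graph on $n$ vertices and $B$ a graph on $V(H)$ of maximum degree at most $\Delta$. Suppose that $L$ is $B$-avoiding, that $|L|\ge2/\theta+2k$, and that every $(k-1)$-subset of $L$ has at least $\theta n$ neighbours in a set $Y$. Then some $B$-avoiding tile consists of $s$ vertices of $L$ and two further vertices of $Y$.
\end{corollary}

\begin{proof}
Shrink $L$ to size $\lceil2/\theta\rceil+2k$, and delete from $Y$ the vertices of $L$ and their neighbours in $B$. This removes at most $\theta n/2$ vertices, so Lemma~\ref{lem:frame} gives a frame $(F,f)$ with one vertex $x$ in $Y$. Complete it with a vertex of $N(f)\cap Y$ which is neither $x$ nor adjacent to $x$ in $B$.
\end{proof}

The second tool produces large matchings. It rests on the following theorem.

\begin{theorem}[Molloy and Reed~\cite{MR}]\label{thm:MR}
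For each $r\ge3$ there is a constant $c_r$ such that the following holds for all positive integers $d\ge2d'$. If every vertex of an $r$-graph lies in at most $d$ edges and every pair of vertices lies in at most $d'$ edges, then its edges can be partitioned into at most $\bigl(1+c_r(d/d')^{-1/r}\log^4(d/d')\bigr)d$ matchings.
\end{theorem}

The idea of using $B$-avoiding fractional matchings to keep the weight on each pair small is taken from~\cite{BKMM}.

\begin{lemma}\label{lem:round}
Let $1/\Delta\ll\eta$, let $m>0$ and let $J$ be an $h$-graph. Suppose that $\phi(V(J))\ge m$ whenever $B$ is a graph on $V(J)$ of maximum degree at most $\Delta$ and $\phi:V(J)\to[0,\infty)$ satisfies $\phi(e)\ge1$ for every $B$-avoiding edge $e$ of $J$. Then $J$ has a matching of size at least $(1-\eta)m$.
\end{lemma}

\begin{proof}
A fractional matching is a non-negative weighting $w$ of the edges in which the edges at each vertex have total weight at most $1$. Write $w(uv)$ for the total weight of the edges containing both $u$ and $v$. By linear programming duality, for each $B$ as in the statement there is a rational fractional matching of total weight at least $m$ supported on $B$-avoiding edges.

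Put $M=\lfloor\Delta/h\rfloor$. Choose such fractional matchings $w_1,\dots,w_M$ in turn, using for $w_j$ the graph $B$ of all pairs $uv$ with $\sum_{i<j}w_i(uv)\ge1$. This graph has maximum degree at most $(h-1)M\le\Delta$. A pair receives no further weight once its total reaches $1$, so $w=\sum_iw_i$ satisfies $w(uv)\le2$ for all pairs $uv$.

Let $q$ be a common denominator of the values of $w$. Form an $(h+1)$-graph by taking $qw(e)$ copies of each edge $e$ and adding a new private vertex to each copy. It has at least $qMm$ edges, its vertex degrees are at most $qM$, and its pair degrees are at most $2q$. By Theorem~\ref{thm:MR} it is a union of at most $(1+\eta)qM$ matchings. The largest of these yields the required matching in $J$.
\end{proof}

The third tool produces absorbing sets from Montgomery's templates.

\begin{theorem}[Montgomery~{\cite[Lemma 10.7]{Mont}}]\label{thm:template}
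For every sufficiently large integer $m$ there is a bipartite graph of maximum degree at most $100$, with classes $I$ and $X\cup Y$, where $X$ and $Y$ are disjoint, $|I|=3m$ and $|X|=|Y|=2m$, such that deleting any $m$ vertices of $X$ leaves a graph with a perfect matching.
\end{theorem}

Let $J$ be an $h$-graph. In the spirit of Lo and Markstr\"om~\cite{LM}, a \emph{connector} for vertices $u$ and $v$ is a set $W$, containing neither of them, such that $J[W+u]$ and $J[W+v]$ have perfect matchings. Suppose that $V(J)$ is partitioned into classes $V_1,\dots,V_p$, and that $a_1,\dots,a_p$ are positive integers with sum $h$. For an integer $t\ge0$, a set is \emph{$t$-balanced} if it has $a_it$ vertices in each $V_i$. It is \emph{balanced} if it is $t$-balanced for some $t$. The next lemma is a variant of results of Nenadov and Pehova~\cite{NP} and of Han, Im, Kim and Yang~\cite{HIKY}; we include a proof to obtain polynomial bounds.

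\begin{lemma}\label{lem:template}
Let $1/n\ll\xi\ll\beta\ll\rho,1/\ell$. Let $J$ be as above, with at most $n$ vertices, all classes larger than $\rho n$, and all edges balanced. Suppose that for every set $Z$ of at most $\rho n$ vertices,
\begin{enumerate}[(i)]
\item every vertex $v$ lies in an edge $e$ with $(e\setminus\{v\})\cap Z=\emptyset$, and
\item any two distinct vertices in the same class have a connector of size at most $\ell$ which avoids $Z$.
\end{enumerate}
Then there is a balanced set $W_0$ of at most $\beta n$ vertices such that $J[W_0\cup W]$ has a perfect matching for every balanced $W\subseteq V(J)\setminus W_0$ with $|W|\le\xi n$.
\end{lemma}

\begin{proof}
Take $\xi\ll q\ll\beta$ and put $t=\lceil2qn\rceil$. By (i), each vertex $v$ lies in at least $\rho n/h$ edges which are disjoint apart from $v$. Select each vertex independently with probability $q$. By Chernoff's inequality and a union bound, some outcome has at most $2qn$ vertices and, for every $v$, contains $e\setminus\{v\}$ for at least $q^{h-1}\rho n/(2h)>h\xi n$ of these edges $e$. Enlarge this outcome to a $t$-balanced set $X'$. Using (i), choose a matching $M$ of $t$ edges avoiding $X'$. Put $X=X'\cup V(M)$, and choose a $2t$-balanced set $Y$ avoiding $X$.

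For each $i$, take the graph of Theorem~\ref{thm:template} with $m=a_it$, and with $X\cap V_i$ and $Y\cap V_i$ in the roles of $X$ and $Y$. Identify each member of its class $I$ with a new $(h-1)$-set $F$ which lacks just one vertex of $V_i$ to be balanced. Here and below, `new' means disjoint from everything chosen before.

For each edge $xF$ of these templates, choose a new edge $e$ of $J$, pair the vertices of $F+x$ with those of $e$ within classes, and choose a new connector for each pair. Let $A_{xF}$ be the union of $e$ and these $h$ connectors. Matching each connector together with its vertex of $e$ gives a perfect matching of $J[A_{xF}]$. Matching each connector together with its vertex of $F+x$, and adding $e$, gives one of $J[A_{xF}\cup(F+x)]$. There are at most $300ht$ template edges, so the whole construction uses at most $\beta n\le\rho n$ vertices, and (i) and (ii) make all the choices possible. Let $W_0$ be the set of vertices used.

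Let $W\subseteq V(J)\setminus W_0$ be $t'$-balanced with $|W|\le\xi n$. Greedily cover $W$ by $ht'$ disjoint edges, each having its other $h-1$ vertices in $X'$. The part of $X'$ which they cover is $(h-1)t'$-balanced. Add $t-(h-1)t'$ edges of $M$, so that exactly half of each set $X\cap V_i$ is covered. The templates now match the uncovered vertices of $X\cup Y$ perfectly to the sets $F$. Use the perfect matching of $J[A_{xF}\cup(F+x)]$ for each matched pair $xF$, and that of $J[A_{xF}]$ for every other template edge. This gives a perfect matching of $J[W_0\cup W]$. The case $W=\emptyset$ shows that $W_0$ is balanced.
\end{proof}

We are now ready for the extremal case.

\begin{proof}[Proof of Lemma~\ref{lem:extremal}]
Take $\gamma\ll\xi\ll\beta\ll\rho\ll\eps$. Let $H$ be the given $k$-graph, put $V=V(H)$ and $m=n/h$, and let $S$ and $B$ witness that $H$ is extremal. Thus $2m\le|V\setminus S|\le2m+\gamma n$. Call a $(k-1)$-set \emph{good} if it is a $B$-avoiding subset of $S$, and \emph{heavy} if it is good and has degree at least $2m$. A good set has at most $\gamma n$ neighbours in $S$, so all but at most $2\gamma n$ vertices of $V\setminus S$ are neighbours of any given heavy set.

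Put $q=\lfloor\eps n/(2h)\rfloor$. We choose frames $(F_1,f_1),\dots,(F_q,f_q)$ such that the sets $F_i$ are pairwise disjoint, $|F_i\cap S|=s$, and each $f_i$ is heavy. This can be done greedily. At each step the set $U$ of unused vertices of $S$ has size at least $sm-\eps n$, so $D(|U|)=2m$. Hence $U$ contains a set of at least $K/(\Delta+1)$ vertices all of whose $(k-1)$-subsets are heavy. Each such subset has at least $\eps n$ unused neighbours outside $S$, so Lemma~\ref{lem:frame} gives the next frame. We keep these frames for reference, but do not remove them from $H$.

Let $A$ be the set of vertices outside $S$ which lie in $N(f_i)$ for at least $2q/3$ indices $i$, and let $X=V\setminus(S\cup A)$. Double counting gives $|X|q/3\le2\gamma nq$, so $|X|\le6\gamma n$. As $\delta(H)\ge\eps n$, we have the following properties.
\begin{enumerate}[(E1)]
\item Every $(k-1)$-set has at least $\eps n/3$ neighbours in $S$ or at least $\eps n/3$ neighbours in $A$.
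\item Every good set has at least $3\eps n/4$ neighbours in $A$.
\item Every heavy set $f$ satisfies $|A\setminus N(f)|\le2\gamma n$.
\end{enumerate}
Call a vertex $w$ \emph{inner} if there are at least $\rho n$ pairwise disjoint $(k-2)$-sets $R\subseteq S\setminus\{w\}$ such that $R+w$ has at least $\eps n/3$ neighbours in $A$. By (E2) and the degree bound on $B$, every vertex of $S$ is inner. Let $X^+$ be the set of vertices of $X$ which are not inner, and put $A^+=A\cup X^+$. Then every vertex outside $A^+$ is inner. By (E1), for each $w\in X^+$ there are at least $\rho n$ pairwise disjoint $(k-2)$-sets $R\subseteq S$ such that $R+w$ has at least $\eps n/3$ neighbours in $S$.

In Steps 1--3 we choose at most $19\gamma n$ disjoint tiles. A vertex is \emph{unused} if it has not yet been chosen in these steps; fewer than $\rho n/2$ vertices are ever used. We shall need the following observation.
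\begin{enumerate}
\item[(E4)] A $(k-1)$-set $P$ with at least $\eps n/3$ neighbours in $S$ extends to a tile by adding $k-1$ unused vertices of $S$ and one unused vertex of $A$.
\end{enumerate}
Indeed, choose $a,b\in N(P)\cap S$ and a $(k-3)$-set $R\subseteq S\setminus P$ so that $R+a+b$ is good, and then use (E2) to choose $y\in N(R+a+b)\cap(A\setminus P)$. All these vertices can be chosen unused, and they give the copy $(P;a,b;R+y)$.

\medskip\noindent\emph{Step 1: correcting a shortage in $A^+$.}
Put $r=\max\{0,2m-|A^+|\}\le6\gamma n$. We claim that there is a matching of $r$ edges of the form $f_i+w$ with $w\notin A^+$. If not, take a largest such matching $M$, and choose $k$ of the sets $f_i$ which avoid $V(M)$. Each has at least $r$ neighbours outside $A^+$, and these all lie in $V(M)$ by maximality. Since $|M|<r$, for some $e\in M$ there are more than $k$ pairs $(f_i,w)$ with $f_i$ among the chosen sets and $w\in e\cap N(f_i)$. Two of these pairs differ in both coordinates. Replacing $e$ by the two corresponding edges enlarges $M$, a contradiction. (This switching argument is also used in~\cite{BKMM}.)

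Fix such a matching and regard its vertices as used. For each of its edges $f_i+w$, the vertex $w$ is inner. So by (E3) we can choose an unused $(k-2)$-set $R\subseteq S$ and an unused $y\in N(R+w)\cap N(f_i)\cap A$. The copies $(f_i;w,y;R)$ give $r$ disjoint tiles, each with exactly one vertex in $A^+$.

\medskip\noindent\emph{Step 2: covering $X$.}
Consider in turn each uncovered $w\in X$. If $w\in X^+$, choose an unused $(k-2)$-set $R\subseteq S$ for which $R+w$ has at least $\eps n/3$ neighbours in $S$, and apply (E4). This covers $w$ by a tile with exactly two vertices in $A^+$.

If $w\notin X^+$, let $L$ consist of $w$ and a $B$-avoiding set of $\lceil4/\eps\rceil+2k$ unused vertices of $S$. By (E1) we may apply Lemma~\ref{lem:frame} with $\theta=\eps/4$, with $v=w$, and with $Y$ the set of unused vertices of $(S\cup A)\setminus L$. In the resulting frame $(F,f)$ the set $f$ is good, so by (E2) an unused vertex of $A$ completes it. This covers $w$ by a tile with one or two vertices in $A^+$.

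\medskip\noindent\emph{Step 3: removing the surplus.}
When $j$ tiles have been chosen, define the \emph{surplus} to be the number of uncovered vertices of $A^+$ minus $2(m-j)$. Initially it is $|A^+|-2m\le\gamma n$, and a tile with $i$ vertices in $A^+$ changes it by $2-i$. So it lies in $[0,\gamma n]$ after Step 1 and in $[0,7\gamma n]$ after Step 2.

We reduce it to zero using tiles within $S\cup A$ which have exactly three vertices in $A$. To find one, choose an unused $f_i$, distinct unused $x,x'\in N(f_i)\cap A$, and a $(k-3)$-set $R$ of further unused vertices of $S$. If $R+x+x'$ has at least $\eps n/3$ neighbours in $A$, take an unused one $z$ and use $(f_i;x,x';R+z)$. Otherwise, by (E1), we may apply (E4) to $R+x+x'$.

The uncovered vertices now form sets $S'\subseteq S$ and $A'\subseteq A$ with $|S'|=sm'$ and $|A'|=2m'$, where $m'\ge m-19\gamma n$. Let $J$ be the $h$-graph on $S'\cup A'$ whose edges are the tiles with $s$ vertices in $S'$ and two in $A'$. It remains to find a perfect matching in $J$.

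\medskip\noindent\emph{Step 4: a balanced absorbing set.}
We check the conditions of Lemma~\ref{lem:template} for $J$, with classes $S',A'$, with $(a_1,a_2)=(s,2)$ and with $\ell=2h$. Given a set $Z$ of at most $\rho n$ vertices, add to it all vertices outside $S'\cup A'$, so that now $|Z|\le2\rho n$.

Any two vertices $x,x'\in A'$ both lie in $N(f_i)$ for at least $q/3$ indices $i$. For at least $q/4$ of these indices, $F_i$ avoids $Z+x+x'$, and then $F_i+x$ and $F_i+x'$ are edges of $J$. This gives (i) and (ii) for the class $A'$.

Now let $u,v\in S'$ be distinct. Choose a set $L\subseteq S'\setminus(Z+u+v)$ of size $\lceil4/\eps^2\rceil+2k$ such that $L+u$ and $L+v$ are $B$-avoiding, and fix a $(k-3)$-set $P\subseteq L$. By (E2), for each $a\in L\setminus P$ there are at least $\eps^2n^2/4$ ordered pairs $(x,x')$ of distinct vertices of $A\setminus Z$ with
\[
x\in N(P+u+a)\quad\text{and}\quad x'\in N(P+v+a).
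\]
Some pair $(x,x')$ therefore arises from two distinct vertices $a,b\in L\setminus P$. Choose a $(k-3)$-set $R\subseteq L\setminus(P+a+b)$ and, by (E2), a neighbour $y\in A\setminus(Z+x+x')$ of $R+a+b$. Put $Q=P\cup R\cup\{a,b,y\}$. The copies $(P+u+x;a,b;R+y)$ and $(P+v+x';a,b;R+y)$ show that $Q+u+x$ and $Q+v+x'$ are edges of $J$, which gives (i). By the previous paragraph, some $F_i$ avoiding $Z\cup Q\cup\{u,v\}$ is a connector for $x$ and $x'$. Then $Q\cup F_i\cup\{x,x'\}$ is a connector for $u$ and $v$, which gives (ii).

Let $W_0$ be given by Lemma~\ref{lem:template}, and put $S''=S'\setminus W_0$ and $A''=A'\setminus W_0$. As $W_0$ is balanced, $|S''|=sm''$ and $|A''|=2m''$ for some integer $m''$.

\medskip\noindent\emph{Step 5: completing the tiling.}
We apply Lemma~\ref{lem:round} to $J-W_0$. Let $B'$ be a graph of maximum degree at most $\Delta$, and let $\phi\ge0$ give weight at least $1$ to every $B'$-avoiding edge of $J-W_0$. List $S''$ as $u_1,\dots,u_{sm''}$ in non-decreasing order of weight, and $A''$ as $z_1,\dots,z_{2m''}$ in non-increasing order of weight.

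Fix an integer $i$ with $K\le i\le m''-2\gamma n$. As $H$ is expanding, $\{u_1,\dots,u_{si}\}$ has a $(B\cup B')$-avoiding subset $L$ of size at least $K/(2\Delta+1)$ whose $(k-1)$-subsets all have degree at least $\min\{2i+\eps n,2m\}$. Let $f$ be one of these subsets. If $f$ is heavy, then by (E3) it has at least $2m''-2\gamma n\ge2i+2\gamma n$ neighbours in $A''$. Otherwise $f$ is a good set of degree at least $2i+\eps n$, so it has at least
\[
2i+\eps n-\gamma n-19h\gamma n-\beta n\ge2i+2\gamma n
\]
neighbours in $A''$. Corollary~\ref{cor:tile} thus gives a $B'$-avoiding edge of $J$ with $s$ vertices in $L$ and two in $\{z_j:j>2i\}$. Consequently
\[
1\le s\phi(u_{si})+2\phi(z_{2i})\le\phi\bigl(\{u_{si+1},\dots,u_{si+s},z_{2i-1},z_{2i}\}\bigr).
\]
The sets on the right are disjoint for distinct $i$, so $\phi(S''\cup A'')\ge m''-3\gamma n$.

By Lemma~\ref{lem:round} with $\eta=\gamma$, there is a matching in $J-W_0$ of size at least $m''-4\gamma n$. The vertices of $J-W_0$ which it misses form a balanced set $W$ of size at most $4h\gamma n\le\xi n$. Adding a perfect matching of $J[W_0\cup W]$ gives a perfect matching of $J$.
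\end{proof}

\section{Absorbing}\label{sec:absorbing}

Here we prove Lemma~\ref{lem:absorbing}. In view of Lemma~\ref{lem:template}, the task is to connect any two vertices. The proof in~\cite{LNYZ} partitions the vertices into well-connected classes and merges these one at a time. We instead construct a single connector, independent of $H$ and $\eps$, and show that it can always be embedded. Our use of integer combinations of tiles and of blow-ups follows the viewpoint of Keevash and Mycroft~\cite{KM} and Lang~\cite{Lang}.

A \emph{pattern} is a $k$-graph obtained from two isolated vertices, called its \emph{roots}, by finitely many of the following operations.
\begin{enumerate}[(O1)]
\item Add an isolated vertex.
\item Choose a $(k-1)$-set $f$, and add a new vertex $x$ and the edge $f+x$.
\item \emph{Clone} a non-root $a$: add a new vertex $a'$ and the edge $(e\setminus\{a\})+a'$ for each edge $e$ containing $a$.
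\end{enumerate}
Using (O1) and (O2), any set of at most $k-1$ vertices can be completed to an edge with new vertices.

\begin{lemma}\label{lem:pattern}
There is a pattern $F$, with roots $u$ and $v$, and a set $W$ of non-roots such that $F[W+u]$ and $F[W+v]$ have perfect $T_k$-tilings.
\end{lemma}

\begin{proof}
Write $\one_U$ for the indicator vector of a set $U$. Call a vector \emph{null} if it is an integer combination of indicator vectors of tiles containing no root. No operation destroys a tile, so null vectors remain null as the pattern grows.

Let $e$ be an edge containing no root, and let $a\in e$. We first show how to extend the pattern so that $2\cdot\one_e-\one_{\{a\}}$ is null. Clone $a$ to obtain $a'$, and complete $\{a,a'\}$ to an edge $R'+a+a'$ with new vertices. Clone $a$ again to obtain $a''$, and complete $\{a,a''\}$ to an edge $R''+a+a''$ with new vertices. The pattern now contains the copies
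\[
(e\setminus\{a\};a,a';R'),\qquad(e\setminus\{a\};a,a'';R''),\qquad(R'+a';a,a'';R'').
\]
Adding the indicator vectors of the first two and subtracting that of the third gives $2\cdot\one_e-\one_{\{a\}}$.

Given distinct non-roots $a$ and $b$, we may complete $\{a,b\}$ to an edge $e$ with new vertices and apply this construction to both $a$ and $b$. This makes $\one_{\{a\}}-\one_{\{b\}}$ null.

Now start from the roots, and use (O1) and (O2) to build disjoint tiles $U_1+u$ and $U_2+v$. Pair the vertices of $U_1$ with those of $U_2$ and treat each pair as above. Then $\one_{U_1}-\one_{U_2}$ is null, so there are multisets $\mathcal Q_1,\mathcal Q_2$ of tiles containing no root for which
\[
\mu:=\one_{U_1}+\sum_{Q\in\mathcal Q_1}\one_Q=\one_{U_2}+\sum_{Q\in\mathcal Q_2}\one_Q.
\]
Finally, clone each present non-root $x$ in turn until it has at least $\mu(x)$ copies, counting $x$ itself, and let $W$ contain exactly $\mu(x)$ copies of each $x$. Replacing the non-roots of one of the original tiles by any of their copies gives a tile. So the first expression for $\mu$ yields a perfect tiling of $W+u$, and the second yields one of $W+v$.
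\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:absorbing}]
Take $\beta\ll\rho\ll\eps$. Let $F$ be given by Lemma~\ref{lem:pattern} and put $\ell=|V(F)|$, which depends only on $k$. We apply Lemma~\ref{lem:template} to the $h$-graph of all tiles of $H$, with a single class. Let $|Z|\le\rho n$. Condition (i) holds because $\delta(H)\ge\eps n$ allows us to build a copy $(P;a,b;R)$ greedily, with a given vertex in $P$ and all other vertices outside $Z$.

For (ii), fix two distinct vertices of $H$. For a pattern $G$, map the roots to these vertices, and map the non-roots independently and uniformly into $V(H)$. Let $\tau(G)$ be the probability that every edge is mapped onto an edge. Initially $\tau=1$, and (O1) leaves $\tau$ unchanged. After (O2) the new value is at least $\eps(\tau-k^2/n)$, since the map fails to be injective on $f$ with probability at most $k^2/n$. After (O3) the new value is at least $\tau^2$. To see this, let $\pi$ be the conditional probability of success for the old pattern, given the images of all its vertices other than $a$. The old value is $\mathbb E\pi$ and the new value is $\mathbb E(\pi^2)\ge(\mathbb E\pi)^2$.

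It follows that $\tau(F)\ge\eps^{C'}$ for a constant $C'$ depending only on $k$. The probability that the map on $F$ is not injective, or sends a non-root into $Z$, is at most $\ell^2/n+\ell\rho<\eps^{C'}$. So there is an embedding of $F$ with the prescribed roots and with no non-root in $Z$. The image of the set $W$ of Lemma~\ref{lem:pattern} is the required connector.
\end{proof}

\section{Almost-perfect tilings}\label{sec:tiling}

In this section we prove Lemma~\ref{lem:tiling}. As in~\cite{BKMM}, we order the vertices by their weights in a dual solution, and compare disjoint $h$-sets with suitable tiles. The difference is that we use a separate tile for each initial segment of the order. The $t$ lightest vertices then need only about $2t/s$ neighbours.

\begin{proof}[Proof of Lemma~\ref{lem:tiling}]
Put $V'=V(H)\setminus W_0$, $n'=|V'|$ and $r=\lceil2\beta n\rceil$. We apply Lemma~\ref{lem:round} to the $h$-graph of tiles in $V'$. Let $B$ be a graph on $V'$ of maximum degree at most $\Delta$, and let $\phi:V'\to[0,\infty)$ give weight at least $1$ to every $B$-avoiding tile. List $V'$ as $v_1,\dots,v_{n'}$ so that the weights $\phi_i:=\phi(v_i)$ are non-decreasing.

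We first claim that
\begin{equation}\label{eq:one}
s\phi_t+2\phi_{n'-j}\ge1\qquad\text{for all integers } K\le t\le n' \text{ and } 0\le j\le D(t)-2\beta n.
\end{equation}
Indeed, $\{v_1,\dots,v_t\}$ has a $B$-avoiding subset of size at least $K/(\Delta+1)$ whose $(k-1)$-subsets all have degree at least $D(t)$. Each of them has at least $D(t)-|W_0|-j\ge\beta n$ neighbours in $\{v_1,\dots,v_{n'-j}\}$. The tile given by Corollary~\ref{cor:tile} proves~\eqref{eq:one}.

Next put $t^*=\lceil sn/h-\gamma n\rceil$ and $S=\{v_1,\dots,v_{t^*}\}$. Since $H$ is not extremal, some $B$-avoiding $(k-1)$-set $P\subseteq S$ has more than $\gamma n$ neighbours in $S$. Choose in turn $a,b\in N(P)\cap S$, a $(k-3)$-set $R\subseteq S$, and $y\in N(R+a+b)\cap\{v_1,\dots,v_{n'-r}\}$, keeping all the vertices distinct and their union with $P$ $B$-avoiding. This is possible because each choice has at least $\gamma n$ candidates, of which at most $h(\Delta+1)$ are excluded. The copy $(P;a,b;R+y)$ has at least $s+1$ vertices in $S$, and so
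\begin{equation}\label{eq:two}
(s+1)\phi_{t^*}+\phi_{n'-r}\ge1.
\end{equation}

Put $m=\lfloor(n'-K)/h\rfloor-r$, and for $i\in[m]$ let
\[
Q_i=\{v_{K+s(i-1)+1},\dots,v_{K+si}\}\cup\{v_{n'-r-2i+1},v_{n'-r-2i+2}\}.
\]
These sets are pairwise disjoint. Let $t=K+s(i-1)+1\ge si$ and $j=r+2i$. Then $j\le2t/s+\eps n-2\beta n$, and also $j\le r+2m\le2n/h-r$. So $j\le D(t)-2\beta n$, and~\eqref{eq:one} gives $\phi(Q_i)\ge1$.

The vertices $v_l$ with $K+sm<l\le n'-r-2m$ lie in no $Q_i$. There are $n'-K-hm-r\ge(s+1)r$ of them. Each has weight at least $\phi_{t^*}$, because $K+sm\ge s(n'/h-1-r)\ge t^*$, where we use $\beta\ll\gamma$. Group $s+1$ of them with each of $v_{n'-r+1},\dots,v_{n'}$. By~\eqref{eq:two}, this gives $r$ further disjoint sets of weight at least $1$. Hence
\[
\phi(V')\ge m+r=\lfloor(n'-K)/h\rfloor.
\]
Lemma~\ref{lem:round} with $\eta=\xi/2$ now gives a tiling which misses at most $K+h+\xi n/2\le\xi n$ vertices of $V'$.
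\end{proof}

\section{A lower bound on the error term}\label{sec:error}

We finish with the construction for Theorem~\ref{thm:error}. It exploits the fact that very small neighbourhoods can be pairwise disjoint, so that the pigeonhole argument of Lemma~\ref{lem:frame} fails among the first few vertices.

\begin{proof}[Proof of Theorem~\ref{thm:error}]
Put
\[
g=\lfloor n^{1/3}/200\rfloor,\qquad r_0=23g,\qquad d=2r_0+g=47g,\qquad r_1=2dr_0,\qquad r_2=2dr_1.
\]
Partition $[n]$ into consecutive intervals $S_0,S_1,S_2,A_0,A_1,A_2,G$, where $|S_i|=3r_i$ for each $i$, $|A_0|=d$, $|A_1|=2r_1$ and $|A_2|=2r_2$. Write $S=S_0\cup S_1\cup S_2$ and $A=A_0\cup A_1\cup A_2$. Then $|S|+|A|\le1.1\cdot10^6g^3\le n/5$, so $|G|\ge4n/5$.

We assign a list $L(uv)\subseteq A$ to each pair $uv$ in $S$, according to the parts containing $u$ and $v$.
\begin{center}
\begin{tabular}{c|ccccc}
parts & $S_0S_0$ & $S_0S_1$ & $S_0S_2$ & $S_1S_1$ or $S_1S_2$ & $S_2S_2$\\ \hline
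list & a $d$-subset of $A_1$ & a $d$-subset of $A_2$ & $A_0$ & $A_0\cup A_1$ & $A$
\end{tabular}
\end{center}
In the first two columns we require intersecting pairs to have disjoint lists. To arrange this, properly colour the pairs of type $S_0S_0$ with $3r_0$ colours and those of type $S_0S_1$ with $3r_1$ colours, and give each colour its own $d$-set. These $d$-sets can be chosen disjoint because $|A_1|\ge3r_0d$ and $|A_2|\ge3r_1d$.

The edges of our $3$-graph are the triples avoiding $S$, the triples with one vertex in each of $S$, $A$ and $G$, and the triples $uvx$ with $u,v\in S$ and $x\in L(uv)$. A pair $i<j$ with $i\in S_l$ has degree at least
\[
|A_0|+\dots+|A_l|=\tfrac23\bigl(|S_0|+\dots+|S_l|\bigr)+g\ge 2i/3+g.
\]
Every other pair has degree at least $n-|S|-2\ge2n/5+g$. So the degree condition holds.

Give the vertices of $S_0,S_1,S_2$ weights $-15,-12,-10$ respectively, those of $A_0,A_1,A_2$ weights $22,18,15$, and those of $G$ weight $0$. The total weight is $22g-r_0<0$. To rule out a perfect tiling, it therefore suffices to show that every copy of $T_3$ has non-negative weight.

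Every edge meeting $S$ has exactly one vertex in $A$. Hence a copy avoiding $A$ also avoids $S$. A copy with one vertex in $A$ has an edge avoiding $A\cup S$, and so has at most one vertex in $S$. Any copy with at least as many vertices in $A$ as in $S$ has non-negative weight. This leaves only copies with three vertices $u,v,w\in S$ and two vertices $x,y\in A$.

Each edge of such a copy contains exactly one of $x$ and $y$. Up to relabelling, its edges are therefore $uvx$, $uwx$ and $vwy$, so
\[
x\in L(uv)\cap L(uw)\quad\text{and}\quad y\in L(vw).
\]
Define the \emph{cost} of a vertex in $S_0,S_1,S_2$ to be $5,2,0$, and the \emph{value} of a vertex in $A_0,A_1,A_2$ to be $7,3,0$. The weight of the copy is the total value of $x,y$ minus the total cost of $u,v,w$. We consider the multiset of indices of the parts containing $u,v,w$.
\begin{itemize}
\item For $000$, $001$ and $011$, the three lists are pairwise disjoint, so there is no such copy.
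\item For $002$, the lists are $A_0$, $A_0$ and a subset of $A_1$. The value and the cost are both $10$.
\item For $012$ and $022$, one list is $A_0$. The value is at least $7$ and the cost is at most $7$.
\item For $111$ and $112$, all three lists are $A_0\cup A_1$. The value is at least $6$ and the cost is at most $6$.
\item For $122$, the value is at least $3$ and the cost is $2$. For $222$, the cost is $0$.
\end{itemize}
So every copy of $T_3$ has non-negative weight, and there is no perfect $T_3$-tiling.
\end{proof}

\end{document}
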